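\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,geometry,setspace,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}

\begin{document}

\onehalfspace

\title{A Short Proof of the Sharp Bound for Induced Matchings\\ in Graphs of Maximum Degree 4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\vspace{-1.5cm}

\begin{abstract}
Let $\nu_s(G)$ denote the largest size of an induced matching in a graph $G$.
Joos and Nguyen showed that $\nu_s(G)\geq \frac{n(G)}{9}$ if $G$ has maximum degree at most $4$
and none of its components is a single vertex or the doubled $5$-cycle.
We give a short, self-contained proof.
After one reduction for vertices of degree $1$,
the bound follows by counting around an extremal induced subgraph whose components are edges and triangles.
The proof also yields a polynomial-time algorithm.
\end{abstract}

\section{Introduction}

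A matching $M$ in a graph $G$ is \emph{induced} if the subgraph induced by its endvertices has no edges besides those of $M$.
The \emph{strong matching number} $\nu_s(G)$ is the largest size of such a matching.
Computing $\nu_s(G)$ is NP-hard \cite{ca,stva},
and it is natural to ask for lower bounds in terms of the order $n(G)$, the size $m(G)$, and the maximum degree $\Delta(G)$.

One source of such questions is the conjecture of Erd\H{o}s and Ne\v{s}et\v{r}il (see \cite{fascgytu})
that the edges of $G$ can be partitioned into at most $\frac54\Delta(G)^2$ induced matchings.
For $\Delta(G)\leq 4$, it would give $\nu_s(G)\geq \frac{m(G)}{20}$.
Equality holds here for the \emph{doubled $5$-cycle} $C_5^2$,
which consists of five disjoint independent sets of order $2$, arranged cyclically, with consecutive sets completely joined.

In terms of the order, Joos, Rautenbach, and Sasse \cite{jorasa} proved $\nu_s(G)\geq\frac{n(G)}{6}$
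for all connected subcubic graphs with at least one edge, apart from one graph of order $7$.
Joos \cite{jo} found the sharp bound for large maximum degree.
Maximum degree $4$ was settled by Joos \cite{jo4} and by Nguyen \cite{ng}; see also their joint paper \cite{jong}.
Their result is the subject of this note.
We write $i(G)$ for the number of isolated vertices of $G$, and $n_5(G)$ for the number of its components isomorphic to $C_5^2$.

\begin{theorem}[Joos \cite{jo4}, Nguyen \cite{ng}]\label{main}
Every graph $G$ with $\Delta(G)\leq 4$ satisfies
\begin{align*}
\nu_s(G)\geq \frac{n(G)-i(G)-n_5(G)}{9}.
\end{align*}
\end{theorem}

\noindent
The bound is attained by $C_5^2$, and by the triangle with two pendant edges at each vertex.
As observed in \cite{jo4}, it implies $\nu_s(G)\geq\frac{m(G)}{20}$, and $\nu_s(G)\geq\frac{m(G)}{18}$ if $n_5(G)=0$.

The proofs in \cite{jo4} and \cite{ng} remove small degrees, triangles, and $4$-cycles from a minimal counterexample,
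in $23$ and $11$ claims, respectively.
We keep only their first goal, the exclusion of vertices of degree $1$, and reach it by a single weight count.
The remaining case analysis is replaced by one extremal choice:
we consider induced subgraphs whose components are edges \emph{or triangles}, and prefer triangles.
A triangle sends at most six edges to the rest of the graph, just as an edge does,
and the preference for triangles makes the private surroundings of each remaining edge triangle-free.
If there are $k$ components, then the vertex set splits into two parts of orders at most $3k$ and $6k$.

Two ingredients come from earlier work.
Exchanging one edge of an induced matching for two is the local search of Gotthilf and Lewenstein \cite{gole}.
F\"urst, Leichter, and Rautenbach \cite{fulera} analyzed it by a double count,
using that the edges in conflict with just one given matching edge form a $2K_2$-free graph;
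our count is of the same kind, with vertices in place of edges.
Claim \ref{cstructure} below follows from the description of triangle-free $2K_2$-free graphs
by Chung, Gy\'arf\'as, Tuza, and Trotter \cite{chgytutr}.
We include its short proof, so that no outside result is needed.

All graphs are finite and simple, and $\delta(G)$ is the minimum degree of $G$.
We write $N_G(v)$ for the neighborhood of a vertex $v$.
For a set $X$ of vertices, $N_G[X]$ consists of $X$ and all neighbors of vertices in $X$;
these are the vertices \emph{dominated} by $X$.
We write $N_G[v]$ for $N_G[\{v\}]$ and omit the subscript when it is $G$.
Edges, triangles, and components are identified with their vertex sets.
Two edges are \emph{independent} if they form an induced matching of size $2$.
A \emph{leaf} is a vertex of degree $1$, and a \emph{support vertex} is a neighbor of a leaf.

\section{Proof of Theorem \ref{main}}

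Suppose that the theorem fails, and let $G$ be a counterexample with the fewest vertices.
Both sides of the inequality are additive over components, and $K_1$ and $C_5^2$ satisfy it.
So $G$ is connected, has no isolated vertex, differs from $C_5^2$, and satisfies $n(G)>9\nu_s(G)$.
A $4$-regular subgraph of $G$ is a union of components, so no subgraph of $G$ is isomorphic to $C_5^2$.

\begin{claim}\label{cleaf}
$G$ has no leaf.
\end{claim}
\begin{proof}[Proof of Claim \ref{cleaf}]
For a vertex $v$, let $I(v)$ be the set of isolated vertices of $G-N[v]$.
All neighbors of vertices in $I(v)$ lie in $N(v)$.
If $v$ is adjacent to a leaf $u$, then $uv$ extends every induced matching of $G-N[v]$,
and the minimality of $G$ gives
$$\nu_s(G)\geq 1+\frac{n(G)-5-|I(v)|}{9}.$$
Assuming that $G$ has a leaf, it therefore suffices to find a support vertex $v$ with $|I(v)|\leq 4$.

Let $v$ be adjacent to the largest number $\ell\geq 1$ of leaves.
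If some support vertex $w\in N(v)$ has three neighbors in $I(v)$, then $N(w)\subseteq I(v)\cup\{v\}$.
Every vertex of $I(w)$ has a neighbor in this set, so $I(w)\subseteq N(v)$, and $w$ is as required.
Hence we may assume that each support vertex in $N(v)$ has at most two neighbors in $I(v)$.

Let every vertex of $I(v)$ split a weight of $1$ equally among its neighbors.
All the weight goes to the at most $4-\ell$ neighbors of $v$ that are not leaves.
Such a neighbor receives at most $\frac12+\frac12+\frac12$ if it is not a support vertex.
If it is one, then it receives at most $1+\frac12$ for $\ell=1$, and at most $1+1$ for $\ell\geq 2$.
Thus $|I(v)|\leq 3\cdot\frac32<5$ for $\ell=1$, and $|I(v)|\leq 2\cdot 2$ for $\ell\geq 2$.
\end{proof}

The next claim is the only place where the structure of $C_5^2$ enters.

\begin{claim}\label{cstructure}
If $H$ is a triangle-free subgraph of $G$ with $\nu_s(H)=1$ and $i(H)=0$,
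then some edge of $H$ dominates, in $H$, all vertices but at most one.
\end{claim}
\begin{proof}[Proof of Claim \ref{cstructure}]
Suppose that $H$ is bipartite.
Any two vertices in the same class have nested neighborhoods, since otherwise there are two independent edges.
So each class contains a vertex adjacent to the entire other class, and the edge between these two vertices dominates $H$.

Otherwise, let $C$ be a shortest odd cycle of $H$.
It is induced and has no two independent edges, so $C=v_1v_2v_3v_4v_5v_1$; we take indices modulo $5$.
As $H$ is triangle-free, every vertex $x$ has at most two neighbors on $C$, and they are not consecutive.
If $v_j$ is the only neighbor of $x$ on $C$, then $xv_j$ and $v_{j+2}v_{j+3}$ are independent.
If $x$ has no neighbor on $C$, take any neighbor $y$ of $x$;
the at most two neighbors of $y$ on $C$ miss some edge of $C$, and this edge is independent of $xy$.
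Both are impossible, so $V(H)$ is partitioned into the five sets
$$V_j=\big\{x\in V(H): N_H(x)\cap V(C)=\{v_{j-1},v_{j+1}\}\big\}.$$
Every $x\in V_j$ is adjacent to every $y\in V_{j+1}$, since otherwise $xv_{j-1}$ and $yv_{j+2}$ are independent.
Because $H$ does not contain $C_5^2$, we have $|V_j|\leq 1$ for some $j$,
and the edge $v_{j+2}v_{j+3}$ dominates all vertices outside $V_j$.
\end{proof}

Call a set $A\subseteq V(G)$ a \emph{packing} if every component of $G[A]$ is an edge or a triangle.
Choose a packing $A$ such that
\begin{enumerate}[(i)]
\item the number $k$ of components of $G[A]$ is maximum,
\item subject to (i), $|A|$ is maximum, and
\item subject to (i) and (ii), $|N[A]|$ is maximum.
\end{enumerate}
Taking one edge from each component shows that $\nu_s(G)\geq k$.
We partition $V(G)\setminus A$ into four sets:
\begin{itemize}
\item $B_1$, the vertices with exactly one neighbor in $A$;
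\item $B_2$, the vertices with at least two neighbors in $A$;
\item $R_1$, the vertices with no neighbor in $A$ and some neighbor in $B_1$;
\item $R_2$, the vertices with no neighbor in $A\cup B_1$.
\end{itemize}

\begin{claim}\label{cthree}
$|A|+|R_1|\leq 3k$.
\end{claim}
\begin{proof}[Proof of Claim \ref{cthree}]
For each $w\in R_1$, fix a path $wxu$ with $x\in B_1$ and $u\in A$,
and assign $w$ to the component $Q$ of $G[A]$ that contains $u$.
This component is not a triangle, since otherwise $(A\setminus\{u\})\cup\{x,w\}$ is a packing with $k+1$ components.
It remains to show that at most one vertex is assigned to each component $Q$ that is an edge.

Let $H$ arise from $G-N[A\setminus Q]$ by deleting all isolated vertices.
Then $H$ contains $Q$, as well as the path $wxu$ of every vertex $w$ assigned to $Q$.
Replacing $Q$ by an edge, a triangle, or two independent edges of $H$ yields another packing.
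Hence $\nu_s(H)=1$ by (i), and $H$ is triangle-free by (ii).
For every edge $Q'$ of $H$, we have
$$\big|N[(A\setminus Q)\cup Q']\big|=\big|N[A\setminus Q]\big|+\big|N_H[Q']\big|.$$
So, by (iii), no edge of $H$ dominates more vertices of $H$ than $Q$ does.
By Claim \ref{cstructure}, at most one vertex of $H$ is not dominated by $Q$.
The vertices assigned to $Q$ lie in $H$ and are not dominated by $Q$, so there is at most one of them.
\end{proof}

\begin{claim}\label{csix}
$|B_1|+|B_2|+|R_2|\leq 6k$.
\end{claim}
\begin{proof}[Proof of Claim \ref{csix}]
The set $R_1\cup R_2$ is independent, since an edge inside it could be added to $A$, contrary to (i).
By Claim \ref{cleaf}, every vertex of $R_2$ thus has at least two neighbors in $B_2$.
Every vertex of $B_2$ has at most $4-2=2$ neighbors in $R_2$, and so $|R_2|\leq |B_2|$.
At most $2\cdot 3=6$ edges of $G$ leave an edge, and at most $3\cdot 2=6$ leave a triangle.
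Counting the edges that leave $A$ now gives
$$|B_1|+|B_2|+|R_2|\leq |B_1|+2|B_2|\leq 6k.\qedhere$$
\end{proof}

Adding Claims \ref{cthree} and \ref{csix}, we obtain $n(G)\leq 9k\leq 9\nu_s(G)$.
This contradiction proves Theorem \ref{main}.\qed

\bigskip

As in \cite{jo4,ng}, a matching of the guaranteed size can be found in polynomial time.
Take one edge from each component $C_5^2$, and discard these components and all isolated vertices.
While there is a leaf, the proof of Claim \ref{cleaf} provides a support vertex $v$ with $|I(v)|\leq 4$;
take an edge from $v$ to a leaf and delete the at most nine vertices of $N[v]\cup I(v)$.
In the remaining graph, start with $A=\emptyset$.
As long as possible, increase $(k,|A|,|N[A]|)$ lexicographically
by passing to a packing obtained by removing at most one component and adding at most two.
There are at most $(n(G)+1)^3$ such steps.
Claims \ref{cthree} and \ref{csix} use (i)--(iii) only for exchanges of this form, so they hold for the final packing.
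One edge from each of its components completes the matching.

\end{document}
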